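# A short proof of stripe formation in the diffuse-interface generalized antiferromagnetic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneri, Kerschbaum and Runa proved that, near the critical coupling, minimizers of an anisotropic Modica–Mortola energy with a competing power-law interaction are one-dimensional and periodic. We give a short, self-contained proof. It uses no sharp-interface theorem, no Γ-convergence, and no Euler–Lagrange analysis of minimizers.

## 1. Introduction

Let $d\ge1$, $p\ge d+2$, $\beta=p-d-1$ and $J_c=\int_{\mathbb R^d}|\zeta_1|(\|\zeta\|_1+1)^{-p}d\zeta$. For $\tau,\varepsilon,\sigma>0$ put
$$K(\zeta)=(\|\zeta\|_1+\sigma)^{-p},\qquad \alpha=\varepsilon\sigma,\qquad J=(J_c-\tau)\sigma^{-\beta}.$$
For $[0,L)^d$-periodic $u\in H^1_{\rm loc}(\mathbb R^d;[0,1])$ define
$$F(u)=J\Big\langle 3\alpha\|\nabla u\|_1^2+\frac3\alpha u^2(1-u)^2\Big\rangle-\int_{\mathbb R^d}K(\zeta)\,\langle|D_\zeta u|^2\rangle\,d\zeta .$$
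Here $\langle\cdot\rangle$ is the mean over a period and $D_\zeta u=u(\cdot+\zeta)-u$.

The choice $\sigma=\tau^{1/\beta}$ gives the functional $\mathcal F_{\tau,L,\varepsilon}$ of [DKR]. The parameter $\sigma$ only fixes the unit of length: multiplying $\sigma$ and all lengths by $s$ multiplies $F$ by $s^{-\beta-1}$.

Let $e^*\le0$ be the infimum of $F$ over periodic functions of one coordinate, with arbitrary period. An *optimal profile of half-period $h$* is a $2h$-periodic function $g$ such that
$$F(g)=e^*,\qquad g(-t)=1-g(t),\qquad g\ge\tfrac12\ \text{ on }[0,h].$$
The *optimal half-periods* $h$ are the numbers $h^*_{\tau,\varepsilon}$ of [DKR, §6].

**Theorem.** *For every $k\in\mathbb N$ there is $\tau_k=\tau_k(d,p)>0$ with the following property. Let $0<\tau\le\tau_k$ and $\varepsilon>0$, let $h$ be any optimal half-period, and let $L=2kh$. Then the minimum of $F$ over $[0,L)^d$-periodic functions is $e^*$. Every minimizer has the form $u(x)=g(x_i-\nu)$, where $g$ is an optimal profile of the same half-period $h$.*

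This contains [DKR, Theorem 1.1], where the thresholds depend on $L$. Indeed, for $\sigma=\tau^{1/\beta}$, inequality (11) below gives $h+\sigma\ge J_c^{1/\beta}$. So for small $\tau$, a bound on $L$ bounds $k$.

**Previous results.** Exact stripes were obtained by Giuliani and Seiringer [GS] for the lattice model. For the sharp-interface model they were obtained by Daneri and Runa [DR1], following Goldman and Runa [GR]. Reggiani [R] recently treated isotropic sharp-interface Coulomb and Yukawa energies. Giuliani, Lebowitz and Lieb [GLL] studied the one-dimensional diffuse problem by reflection positivity.

The proof in [DKR] combines [DR1], [GLL], Γ-convergence, a case analysis of slices, and a long Euler–Lagrange analysis of a weighted obstacle problem. By localizing those estimates, Daneri and Runa [DR2] later obtained thresholds independent of $k$. We do not reprove that refinement. I know of no proof of the theorem other than those in [DKR] and [DR2].

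**What is new.** The contribution is the proof, which quotes none of these results.

1. Three explicit modifications of a profile (Lemma 3) replace the weighted obstacle problem.
2. A dilation inequality replaces the sharp-interface rigidity theory, and a single estimate replaces the analysis of slices with large oscillation (§5).
3. Neumann bracketing gives the chessboard estimate together with its equality case (Lemma 2).

We also show that an optimal half-period exists only if $\varepsilon$ is small depending on $\tau$. When none exists, the minimizers are constant (§6).

**Borrowed ideas.** Slicing with a cross term, and proving approximate rigidity before stability, come from [GR, DR1, DKR]. Our density $\phi$ is the infimum over weights of the weighted density in [DKR], and inequality (1) appears there. The inequality in Lemma 2 is the chessboard estimate of [GLL]. The dilation argument is in the spirit of [B], whose relevance was noted in [GR].

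## 2. Slicing

From now on we use $v=u-\frac12\in[-\frac12,\frac12]$. Put $q(t)=\frac14-t^2$, so that $u^2(1-u)^2=q(v)^2$. Let
$$\widehat K(r)=\int_{\mathbb R^{d-1}}K(r,z)\,dz,\qquad J_0=\int_{\mathbb R}|r|\widehat K(r)\,dr=J_c\sigma^{-\beta}.$$
We always assume $\tau\le J_c/3$, that is, $J\ge\frac23J_0$. Define
$$\phi(t,s)=6q(t)|s|+\frac3\alpha\big(\alpha|s|-q(t)\big)_+^2 .$$
Without the positive part, this would be the Modica–Mortola density. It has three properties.

- **(P1)** $3\alpha s^2\le\phi(t,s)\le3\alpha s^2+\frac3\alpha q(t)^2$, with equality on the right if $\alpha|s|\ge q(t)$.
- **(P2)** $\sum_i\phi(t,s_i)\le\phi(t,\sum_i|s_i|)$, because $\phi(t,\cdot)$ is convex, even, and vanishes at $0$.
- **(P3)** $\phi(\kappa t,\kappa s)\le\kappa^2\phi(t,s)$ if $\kappa\ge1$ and $|\kappa t|\le\frac12$. Indeed, $\phi$ is nondecreasing in $q$ and 2-homogeneous in $(q,s)$, and $q(\kappa t)\le\kappa q(t)$.

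For $L$-periodic $g\in H^1_{\rm loc}(\mathbb R;[-\frac12,\frac12])$, with $\|\cdot\|$ the norm of $L^2(0,L)$, set
$$T(g)=\int_0^L6q(g)|g'|,\qquad M(g)=\int_0^L\phi(g,g'),\qquad N(g)=\int_{\mathbb R}\widehat K(r)\|D_rg\|^2dr,$$
and $G=JM-N$. Then $T\le M$. Also $G(g)\le LF(g)$, with equality if $\alpha|g'|\ge q(g)$ a.e.

Among subintervals of $[-\frac12,\frac12]$ of given length, $\int q$ is smallest at the ends. Thus
$$\int_a^{a+t}6q\ \ge\ t^2(3-2t)\ \ge\ t^2. \tag{1}$$
Hence $|g(y)-g(x)|^2\le\int_x^y6q(g)|g'|$ for $x<y$, and so
$$\|D_rg\|^2\le|r|\,T(g),\qquad N(g)\le J_0T(g). \tag{2}$$
If $\operatorname{osc}g\le\frac12$, then (1) improves (2) by a factor $\frac12$. Therefore
$$G(g)>0\quad\text{if } 0<\operatorname{osc}g\le\tfrac12. \tag{3}$$
Constants have $G=0$. Note that $\operatorname{osc}g\le\frac12$ if $g$ has no zero, or if $T(g)\le\frac12$.

Let $v_{i,y}$ be the restriction of $v$ to the line in direction $e_i$ with transverse coordinate $y\in\mathbb R^{d-1}$. Put
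$$X_i(y)=\frac1{2d}\iint K(r,z)\,\|D_rv_{i,y}-D_rv_{i,y+z}\|^2\,dr\,dz\ \ge0 .$$

**Lemma 1.** $\displaystyle L^dF(v)\ge\sum_{i=1}^d\int_{[0,L)^{d-1}}\big[G(v_{i,y})+X_i(y)\big]\,dy.$

*Proof.* The local term is handled by (P1), (P2) and Fubini's theorem.

For the nonlocal term, fix $i$ and a frequency $\xi$. Let $c_j=\cos\xi_j\zeta_j$, $\pi_i=\prod_{j\ne i}c_j$ and $\zeta^\perp=\zeta-\zeta_ie_i$. Repeated use of $1-ab=(1-a)+(1-b)-(1-a)(1-b)$ gives
$$1-c_i\pi_i\le\sum_j(1-c_j)-(1-c_i)(1-\pi_i).$$
Since $K$ is even in each coordinate, we may replace $\cos(\xi\cdot\zeta)$ by $c_i\pi_i$ and $\cos(\xi\cdot\zeta^\perp)$ by $\pi_i$ when integrating against $K$. Parseval's identity then yields
$$\int K\langle|D_\zeta v|^2\rangle\le\sum_j\int K\langle|D_{\zeta_je_j}v|^2\rangle-\frac12\int K\langle|D_{\zeta_ie_i}D_{\zeta^\perp}v|^2\rangle .$$
Now average over $i$. ∎

## 3. The one-dimensional problem

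We show that passing from $F$ to $G$ does not lower the optimal energy per unit length.

Integrate the identity
$$K(\zeta)=\frac1{\Gamma(p)}\int_0^\infty\lambda^{p-1}e^{-\lambda(\|\zeta\|_1+\sigma)}d\lambda \tag{4}$$
in the transverse variables. This gives
$$\widehat K(r)=\int_0^\infty\frac\lambda4e^{-\lambda|r|}\,dm(\lambda),\qquad dm=c\,\lambda^\beta e^{-\lambda\sigma}d\lambda,\qquad c=\frac{2^{d+1}}{\Gamma(p)}.$$
The inequalities (2), (3) and those of Lemmas 2 and 3 use only that $m$ is a finite positive measure and that $J\ge\frac23\int|r|\widehat K$. In Lemma 6 we apply them to another such pair $(J,m)$.

For an interval or a circle $I$, let
$$n_\lambda(g;I)=\max_{\psi\in H^1(I)}\int_I\big(2g'\psi-\psi'^2-\lambda^2\psi^2\big).$$
The unique maximizer solves $\lambda^2\psi-\psi''=g'$, with $\psi'=0$ at the endpoints if $I$ is an interval. The maximum equals $\int_Ig'\psi$. On the circle $I=\mathbb R/L\mathbb Z$ we have
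$$N(g)=\int n_\lambda(g;I)\,dm(\lambda), \tag{5}$$
since both sides have Fourier multiplier $\int\xi^2(\lambda^2+\xi^2)^{-1}dm$.

A *cell of length $\ell$* is a nonzero $f\in H^1_0(0,\ell)$ with $0\le f\le\frac12$. We extend it to an odd $2\ell$-periodic function, and define $T,M,N,G$ of the cell as half their values over that period. The periodic maximizer $\psi$ is even about $0$ and $\ell$. So (5) holds for cells, with $I=(0,\ell)$.

**Lemma 2 (cutting).** *Let $g$ be $L$-periodic and have a zero. For each component $I$ of $\{g\ne0\}\subset\mathbb R/L\mathbb Z$, let $f_I$ be the cell given by $|g|$ on $I$. Then $G(g)\ge\sum_IG(f_I)$. If equality holds, $g$ is odd about both endpoints of every $I$.*

*Proof.* Since $g'=0$ a.e. on $\{g=0\}$, we have $M(g)=\sum_I M(f_I)$. Restrict the periodic maximizer $\psi$ to each $I$, and discard the nonpositive integral over $\{g=0\}$. This gives
$$n_\lambda(g;\mathbb R/L\mathbb Z)\le\sum_In_\lambda(g;I).$$
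Now integrate against $m$. The resulting sum is finite by (2).

Suppose equality holds. Then for a.e. $\lambda$ each restriction of $\psi$ is a maximizer, so $\psi'(x_0)=0$ at each endpoint $x_0$. But $\psi'=\frac\lambda2e^{-\lambda|\cdot|}*g-g$ and $g(x_0)=0$. Hence the Laplace transform of $r\mapsto g(x_0+r)+g(x_0-r)$ vanishes, and so does this function. ∎

Consider a unimodal cell $f$ with maximum $\frac12$. Write $\{f>t\}=(a_t,\ell-b_t)$ for $0\le t<\frac12$, so that $f'=\int_0^{1/2}(\delta_{a_t}-\delta_{\ell-b_t})\,dt$. The Neumann Green function of $\lambda^2-\partial^2$ on $(0,\ell)$ is $\cosh\lambda x\,\cosh\lambda(\ell-y)/(\lambda\sinh\lambda\ell)$ for $x\le y$. Thus
$$n_\lambda(f)=\frac2{\lambda\sinh\lambda\ell}\iint_{0<s<t<1/2}B\,ds\,dt, \tag{6}$$
where
$$\begin{aligned}B={}&\cosh\lambda a_s\cosh\lambda(\ell-a_t)+\cosh\lambda b_s\cosh\lambda(\ell-b_t)\\&-\cosh\lambda a_s\cosh\lambda b_t-\cosh\lambda a_t\cosh\lambda b_s .\end{aligned}$$
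Call such a cell *steep* if $\alpha|f'|\ge q(f)$ a.e. A steep cell satisfies
$$T(f)=1,\qquad G(f)=\ell F(f)\ge e^*\ell,\qquad a_t,b_t\le\int_0^t\frac\alpha q=2\alpha\operatorname{artanh}2t. \tag{7}$$

**Lemma 3 (steepening).** *For every cell $f$ with $G(f)\le0$ there is a steep cell $\tilde f$ of the same length with $G(\tilde f)\le G(f)$.*

*Proof.* **Step 1: fill the valleys.** Let $f_1(x)=\min\{\max_{[0,x]}f,\ \max_{[x,\ell]}f\}$. This is a unimodal cell. It is constant on each component ("valley") of $U=\{f_1\ne f\}$. Hence
$$M(f)-M(f_1)\ge6V,\qquad\text{where } V=\int_{U\cap(0,\ell)}q(f)|f'|.$$
We claim that the odd periodic extensions satisfy, for $x<y$,
$$|f(x)-f(y)|^2-|f_1(x)-f_1(y)|^2\le4\int_{U\cap(x,y)}q(f)|f'|. \tag{8}$$
For $0\le a\le b\le\frac12$ and $|z|\le\frac12$, the bound $1-2t\le4q(t)$ on $[0,\frac12]$ gives
$$(a-z)^2-(b-z)^2=\int_a^b2(z-t)\,dt\le4\int_a^bq .$$
The mirror inequality holds for negative values.

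If $x$ and $y$ lie in the same valley, (8) is the case $z=b$. Otherwise, use the inequality once to replace $f(x)$ by $f_1(x)$, and once to replace $f(y)$ by $f_1(y)$. The function $f$ runs through the corresponding values between $x$ and the right end of its valley, and between the left end of the valley of $y$ and $y$. These are disjoint parts of $U\cap(x,y)$, so (8) follows.

Integrating (8) against $\widehat K(y-x)$ gives $N(f)-N(f_1)\le4J_0V\le6JV$. Thus $G(f_1)\le G(f)\le0$.

**Step 2: raise the maximum.** Let $f_2=\kappa f_1$, with $\kappa\ge1$ chosen so that $\max f_2=\frac12$. By (P3), $G(f_2)\le\kappa^2G(f_1)\le G(f_1)$.

**Step 3: compress the flanks.** Let $a,b$ describe the level sets of $f_2$. On the left flank $f_2$ is monotone and absolutely continuous, so $a_t'=1/f_2'(a_t)\in(0,\infty)$ for a.e. $t$. Since $\phi(t,0)=0$, this flank contributes $\int_0^{1/2}a_t'\,\phi(t,1/a_t')\,dt$ to $M$. Put
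$$\tilde a_t=\int_0^t\min\{a_s',\ \alpha/q(s)\}\,ds,$$
and define $\tilde b$ in the same way. These functions are absolutely continuous with a.e. positive derivative, so their inverses are absolutely continuous. Let $\tilde f$ have these flanks and equal $\frac12$ between them.

The function $r\mapsto r\phi(t,1/r)$ is constant for $r\ge\alpha/q(t)$. Hence $M(\tilde f)=M(f_2)$. By (P1) we get $\tilde f\in H_0^1$, so $\tilde f$ is a steep cell.

It remains to check that $B$ in (6) has not decreased. By scaling, take $\lambda=1$. For $0\le a_s\le a_t\le\ell$,
$$\partial_{a_t}B=-\cosh a_s\sinh(\ell-a_t)-\sinh a_t\cosh b_s\le0,$$
$$(\partial_{a_s}+\partial_{a_t})B=\sinh(a_s+a_t-\ell)-\sinh a_s\cosh b_t-\sinh a_t\cosh b_s\le0 .$$
The second sign holds because $a_s+a_t-\ell\le a_s$.

Now $a-\tilde a$ is nonnegative and nondecreasing. So we pass from $(a_s,a_t)$ to $(\tilde a_s,\tilde a_t)$ by decreasing both entries equally and then decreasing the second. Neither move decreases $B$. The same holds for $b$. Therefore $N(\tilde f)\ge N(f_2)$. ∎

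Lemmas 2 and 3, together with (3), (7) and $e^*\le0$, give the following.

**Corollary 4.** *Every cell of length $\ell$ has $G\ge e^*\ell$, and every $L$-periodic $g$ has $G(g)\ge e^*L$. If $h$ is an optimal half-period, some steep cell of length $h$ has $G=e^*h$.*

**Changing the length.** Keep the flanks $a,b$ of a unimodal cell with maximum $\frac12$ fixed, and vary $\ell$ by resizing the plateau $\{f=\frac12\}$. This does not change $M$. Let
$$P=\int_0^{1/2}\cosh\lambda a_t\,dt,\qquad Q=\int_0^{1/2}\cosh\lambda b_t\,dt.$$
By (6), $\lambda n_\lambda$ equals $(P^2+Q^2)\coth\lambda\ell-2PQ/\sinh\lambda\ell$ plus a term independent of $\ell$. Hence
$$0\le\partial_\ell n_\lambda=\frac{2PQ\cosh\lambda\ell-P^2-Q^2}{\sinh^2\lambda\ell}\le\frac{2PQ}{1+\cosh\lambda\ell}. \tag{9}$$
The lower bound uses $\frac12\le P,Q\le\frac12\cosh\lambda\ell$. The upper bound uses $P^2+Q^2\ge2PQ$.

## 4. Two facts for small τ

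Let $f$ be a steep cell of length $\ell$ with $G(f)\le0$. By (2), (P1) and $M(f)\ge1$,
$$\frac12\int_0^{2\ell}|D_rf|^2\le M(f)\min\Big\{|r|,\ \ell,\ \frac{r^2}{3\alpha}\Big\}.$$
Since $JM(f)\le N(f)$, it follows that
$$\tau\sigma^{-\beta}=J_0-J\ \ge\int\widehat K(r)\Big(|r|-\min\Big\{\ell,\frac{r^2}{3\alpha}\Big\}\Big)_+dr. \tag{10}$$
As $\widehat K$ is a multiple of $(|r|+\sigma)^{-\beta-2}$, we have $\int\widehat K(r)(|r|-\ell)_+dr=J_c(\ell+\sigma)^{-\beta}$. In particular,
$$\tau\ge J_c\,(1+\ell/\sigma)^{-\beta}. \tag{11}$$
By Corollary 4, both inequalities hold when $\ell$ is an optimal half-period.

In the rest of this section and in §5, we consider a sequence of parameters with $\tau\to0$, each having an optimal half-period $h$. We omit the index.

**Lemma 5.** *We have $\varepsilon\to0$, $\sigma/h\to0$ and $h^{\beta+1}e^*\to-c_0$, where $c_0=c_0(d,p)>0$.*

*Proof.* All three claims are scale invariant. The first two follow from (10) and (11) with $\sigma=1$.

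For the third, take $h=1$. Then $\sigma\to0$, and eventually $\alpha\le\sigma$. Let $f$ be a steep cell of length $1$ with $G(f)=e^*$, and put
$$\hat f=\min\{\kappa f,\tfrac12\},\qquad \kappa=\coth\frac{\sqrt\sigma}{2\alpha}=1+O(e^{-1/\sqrt\sigma}).$$
By (7), the flanks of $\hat f$ have width at most $\sqrt\sigma$. We have
$$M(\hat f)\le\kappa^2M(f),\qquad JM(f)\le J_0,\qquad |N(\hat f)-N(f)|\le C(\kappa-1)\int\widehat K.$$
Both $J_0$ and $\int\widehat K$ grow polynomially in $1/\sigma$. Hence $G(\hat f)\le e^*+o(1)$.

Fix $\ell>0$ and resize the plateau of $\hat f$ to get a cell of length $\ell$. In (9) we now have $\frac12\le P,Q\le\frac12\cosh\lambda\sqrt\sigma$. Corollary 4 and dominated convergence give
$$e^*\ell\le e^*-c_0\int_1^\ell r^{-\beta-1}dr+o(1),\qquad c_0=\frac c2\int_0^\infty\frac{\lambda^\beta\,d\lambda}{1+\cosh\lambda}.$$
Letting $\ell\downarrow1$ gives $\limsup e^*\le-c_0$. Letting $\ell\uparrow1$ gives $\liminf e^*\ge-c_0$. ∎

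Now fix $k$, and choose $\sigma$ so that $h=1$ and $L=2k$. Then
$$\sigma\to0,\qquad\alpha\to0,\qquad J_0\to\infty,\qquad J/J_0\to1,\qquad e^*\to-c_0.$$
Let $K^\Lambda$ and $N^\Lambda$ be the parts of (4) and (5) with $\lambda<\Lambda$. Then $K^\Lambda\le K$, and $K^\Lambda(\zeta)\le C_\Lambda(1+\|\zeta\|_1)^{-p}$ uniformly along the sequence.

The next lemma says that weakening the long-range part of the repulsion makes all oscillation costly.

**Lemma 6.** *Let $\theta=\frac1{4d}$. There is $\Lambda$ such that, eventually along the sequence,*
$$G(g)+\theta N^\Lambda(g)\ge M(g)\qquad\text{for all $L$-periodic }g.$$

*Proof.* Choose $\Lambda$ so large that
$$\frac{\theta c}2\int_0^\Lambda\lambda^{\beta-1}\tanh\frac{\lambda L}2\,d\lambda>\frac32+c_0L. \tag{12}$$
The functional $\widetilde G=G+\theta N^\Lambda-M$ is $G$ with $J$ replaced by $J-1$ and $m$ replaced by $m-\theta\,m|_{(0,\Lambda)}$. Eventually $J-1\ge\frac23J_0$, so (3) and the inequalities of Lemmas 2 and 3 apply to $\widetilde G$.

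Suppose that along a subsequence $\widetilde G(g)<0$ for some $g$. Then some steep cell $f$ of length at most $L$ has $\widetilde G(f)<0$. By (9) we may lengthen its plateau until its length is $L$. By (2), $M(f)\le J_0/(J-1)\le\frac32$. Hence
$$e^*L\le G(f)<\tfrac32-\theta N^\Lambda(f).$$
Since $\alpha\to0$, (7) gives $a_t,b_t\to0$. Then (6) gives $n_\lambda(f)\to\tanh(\lambda L/2)/(2\lambda)$. Fatou's lemma now contradicts (12). ∎

## 5. Proof of the theorem

An optimal profile of half-period $h$ is $L$-periodic and has energy $e^*$. So it suffices to show that, for small $\tau$, every $v$ with $F(v)\le e^*$ has the asserted form.

Suppose not, and take a sequence of counterexamples with $\tau\to0$. Normalize $h=1$ and $L=2k$, and fix $\Lambda$ from Lemma 6. If $d=1$, go directly to Step 3.

**Step 1: the limit is one-dimensional.** Every slice has $G\ge e^*L$, and $e^*$ is bounded. By Lemma 1, the integrals $\int X_i\,dy$ and $\int G(v_{i,y})\,dy$ are bounded. Since $N^\Lambda$ is bounded, Lemma 6 bounds $\int T(v_{i,y})\,dy$ for every $i$.

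Thus $\omega(v)$ is bounded in $W^{1,1}$, where $\omega(t)=\int_0^t6q$ is strictly increasing. Along a subsequence, $v\to w$ a.e. and in $L^2$. Moreover, $F(v)\le0$ gives
$$\langle q(v)^2\rangle\le\frac\alpha{3J}\int K=O(\varepsilon)\to0 .$$
So $w$ takes only the values $\pm\frac12$.

Fix $i$ and let $\rho(\zeta)=\langle|D_{\zeta_ie_i}D_{\zeta^\perp}w|\rangle$. The double difference is integer-valued, so its modulus is at most its square. The bound on $\int X_i$ and Fatou's lemma therefore give $\int\rho(\zeta)\|\zeta\|_1^{-p}d\zeta<\infty$.

Telescoping both differences gives $\rho(n\zeta)\le n^2\rho(\zeta)$ for $n\in\mathbb N$. Since $p\ge d+2$, for every $R$ we get
$$\int_{|\zeta|<R}\frac{\rho(\zeta)}{\|\zeta\|_1^p}\,d\zeta\le n^{d+2-p}\int_{|\zeta|<R/n}\frac{\rho(\zeta)}{\|\zeta\|_1^p}\,d\zeta\longrightarrow0\qquad(n\to\infty).$$
Hence $\rho=0$ a.e. By Fubini's theorem, $w$ is the sum of a function of $x_i$ and a function of the other variables. One summand is constant, since otherwise $w$ would take at least three values.

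This holds for every $i$, so $w$ depends on at most one coordinate, say $x_1$.

**Step 2: $v$ is one-dimensional.** Let $i\ge2$. From $K\ge K^\Lambda$ and $|a-b|^2\ge\frac12a^2-b^2$ we get
$$X_i(y)\ge\theta N^\Lambda(v_{i,y})-\frac1{2d}\iint K^\Lambda(r,z)\|D_rv_{i,y+z}\|^2\,dr\,dz .$$
Since $w$ does not depend on $x_i$, we have $\|D_rv_{i,y+z}\|\le2\|(v-w)_{i,y+z}\|$. By the bound on $K^\Lambda$, the last integral is at most $C\|v-w\|^2_{L^2([0,L)^d)}$. This tends to $0$ and does not depend on $y$. Lemma 6 now gives
$$G(v_{i,y})+X_i(y)\ge T(v_{i,y})-o(1)\qquad\text{uniformly in }y .$$

Eventually the left side is positive on every slice with $T>\frac12$. By (3), it is also positive on every other nonconstant slice. On constant slices it is nonnegative.

In Lemma 1, the term $i=1$ alone is at least $L^de^*\ge L^dF(v)$, by Corollary 4. So almost every slice in each direction $i\ge2$ is constant. That is, $v(x)=g(x_1)$.

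**Step 3: the period is $2h$.** Now $F(g)=e^*<0$, so $G(g)<0$. By (3), $g$ is nonconstant and has a zero. Lemma 2 and Corollary 4 give
$$e^*L\ge G(g)\ge\sum_IG(f_I)\ge e^*\sum_I|I|\ge e^*L .$$
Equality therefore holds in Lemma 2. Take a component $I$, of length $h'$. Then $g$ is odd about both endpoints of $I$. So $g$ is $2h'$-periodic, and its sign alternates on consecutive intervals of length $h'$.

It follows that $L=2k'h'$ for some $k'\in\mathbb N$, and that a translate of $g+\frac12$ is an optimal profile of half-period $h'$. Lemma 5 applies both to $h=1$ and to $h'$, so $k/k'=h'\to1$. Hence eventually $k'=k$ and $h'=h$. This contradicts the choice of $v$. ∎

## 6. When an optimal half-period exists

This section is not needed for the theorem. In [DKR], the existence of $h^*_{\tau,\varepsilon}$ is stated for all sufficiently small $\tau$ and $\varepsilon$. By Lemma 5 the smallness of $\varepsilon$ must depend on $\tau$: for fixed $\varepsilon$ and small $\tau$ there is no optimal half-period. The following proposition shows that the theorem is not vacuous, and covers the remaining parameters.

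**Proposition 7.** *Let $0<\tau\le J_c/3$. An optimal half-period exists for all $\varepsilon$ that are small enough, depending on $\tau$. Whenever none exists, the only minimizers of $F$, for any $L$, are $u\equiv0$ and $u\equiv1$.*

*Proof.* Take $\sigma=1$. Suppose first that $e^*<0$. Lemmas 2 and 3 give steep cells with $G(f)/\ell\to e^*$. Their lengths are bounded below by (11), and above because $G(f)\ge J-J_0=-\tau$. They are bounded in $H^1$ because $M(f)\le J_0/J$. By lower semicontinuity, a subsequential limit gives an optimal profile.

Next consider the cell $f(x)=\frac12\tanh\big(\min\{x,\ell-x\}/2\varepsilon\big)$, which has $M(f)=T(f)\le1$. As $\varepsilon\to0$, $N(f)$ tends to the square-wave value $\int\tanh(\lambda\ell/2)(2\lambda)^{-1}dm$. For large $\ell$ this exceeds $J$, since $\int(2\lambda)^{-1}dm=J_0$. By Corollary 4, $e^*<0$ for small $\varepsilon$.

Finally, suppose no optimal half-period exists. Then $e^*=0$. Every cell has $G>0$, since otherwise Lemma 3 would produce an optimal profile. By (3) and Lemmas 1 and 2, $F(u)>0$ for every nonconstant $u$. Among constants, $F$ vanishes exactly at $0$ and $1$ and is positive otherwise. ∎
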